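\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newcommand{\eps}{\varepsilon}

\title{Improved bounds for the Erd\H{o}s--Gy\'arf\'as problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ with at least $q$ colors on every $K_p$. Conlon, Fox, Lee and Sudakov proved that $f(n,p,p-1)\le 2^{(\log n)^{1-1/(p-2)+o(1)}}$. We replace $p-2$ in this bound by $O(\sqrt{\log p\log\log p})$, and we show that for our coloring this is optimal up to the factor $\sqrt{\log\log p}$. We also answer a question of the same authors by constructing, for each fixed $r$, an edge-coloring of $K_n$ with $n^{o(1)}$ colors in which any $r$ color classes form an $(r+1)$-colorable graph.
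\end{abstract}

\section{Introduction}

By Ramsey's theorem, coloring the edges of a large complete graph with few colors leaves a clique on which only one color appears. More generally, one can ask how many colors are needed if every small clique is to see many of them. For $2\le q\le\binom p2$, a \emph{$(p,q)$-coloring} of $K_n$ is an edge-coloring in which any $p$ vertices span at least $q$ colors, and $f(n,p,q)$ denotes the least number of colors in such a coloring. The case $q=2$ is the multicolor Ramsey problem in inverse form.

The function goes back to Erd\H{o}s and Shelah \cite{E75}. Erd\H{o}s and Gy\'arf\'as \cite{EG97} showed that $f(n,p,p)\ge n^{1/(p-2)}-1$ and asked whether $f(n,p,p-1)$ also grows like a power of $n$. Mubayi \cite{M98}, for $p=4$, and Eichhorn and Mubayi \cite{EM00}, for $p=5$, showed that it does not, by giving colorings with $2^{O(\sqrt{\log n})}$ colors. The general case was settled by Conlon, Fox, Lee and Sudakov \cite{CFLS}, who proved for all $p\ge4$ that
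\begin{equation}\label{eq:cfls}
f(n,p,p-1)\le 2^{16p(\log n)^{1-1/(p-2)}\log\log n}.
\end{equation}
In their concluding remarks, they explain that $p-2$ can be lowered to $p-\Theta(\sqrt p)$ and that the factor $\log\log n$ can be removed. We know of no later improvement. The best known lower bound is $\Omega(\log n)$, due to Fox and Sudakov \cite{FS08} for $p=4$ and extended to all $p$ in \cite{CFLS}.

In all of these upper bounds for general $p$, the exponent of $\log n$ is $1-\Theta(1/p)$. Our main theorem shows that it can be kept much further from $1$.

\begin{thm}\label{thm:main}
There is an absolute constant $\gamma>0$ such that, for every $p\ge4$ and all $n$ sufficiently large in terms of $p$,
\[
f(n,p,p-1)\le 2^{(\log n)^{1-\gamma/\sqrt{\log p\log\log p}}}.
\]
\end{thm}

For moderate $p$, a simpler analysis of the same coloring gives better numbers.

\begin{thm}\label{thm:small}
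If $k\ge2$, $4\le p\le 2k^k+1$ and $n$ is sufficiently large in terms of $k$, then
\[
f(n,p,p-1)\le 2^{2(\log n)^{1-1/k}\log\log n}.
\]
\end{thm}

Thus the exponent $1/2$ is available for $p\le9$, the exponent $2/3$ for $p\le55$ and the exponent $3/4$ for $p\le513$. In \eqref{eq:cfls}, these exponents correspond to $p=4$, $5$ and $6$. We do not obtain an exponent below $1$ that is independent of $p$. Indeed, Proposition \ref{prop:limit} shows that our coloring cannot give an exponent smaller than $1-2/\sqrt{\log p}$.

Our last result strengthens \eqref{eq:cfls} in another direction. Following \cite{Grid}, let $f_\chi(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which the union of any $q-1$ color classes has chromatic number at most $p-1$. Clearly $f(n,p,q)\le f_\chi(n,p,q)$. It was shown in \cite{Grid} that $f_\chi(n,4,3)=n^{o(1)}$, and Question 6.1 of \cite{CFLS} asks whether $f_\chi(n,p,p-1)=n^{o(1)}$ for all larger $p$. We show that it is, with the same exponent as in \eqref{eq:cfls}.

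\begin{thm}\label{thm:chrom}
For every $p\ge4$, there is a constant $C_p$ such that, for all $n\ge4$,
\[
f_\chi(n,p,p-1)\le 2^{C_p(\log n)^{1-1/(p-2)}(\log\log n)^{1/(p-2)}}.
\]
\end{thm}

In Section \ref{sec:def}, we define the coloring behind Theorems \ref{thm:main} and \ref{thm:small} and count its colors. Section \ref{sec:outline} describes the strategy of the proof, Section \ref{sec:prop} develops the counting tools and Section \ref{sec:proof} completes the argument. Section \ref{sec:chrom}, which can be read independently, proves Theorem \ref{thm:chrom} by a different construction. The final section treats the limits of the method and some open questions.

\medskip

\textbf{Notation.} We write $\log$ and $\ln$ for the binary and natural logarithms, and $[m]=\{1,\dots,m\}$. For $u\in\{0,1\}^X$ and $P\subseteq X$, the restriction of $u$ to $P$ is $u|_P$. Two vectors \emph{agree on $P$} if their restrictions to $P$ are equal.

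\section{The coloring construction}\label{sec:def}

Our coloring is a variant of the one in \cite{CFLS}, from which we take the idea of comparing two binary vectors on nested blocks of several sizes. We also record, in each smallest block where the two vectors differ, which of them comes first. Order information of this kind was used by Mubayi \cite{M04} and by Cameron and Heath \cite{CH} in constructing $(p,p)$-colorings.

\subsection{Definition of the coloring}

Fix integers $k,t\ge2$ and let $\alpha=t^k$. For $0\le d\le k$, cut $[\alpha]$ into consecutive intervals of length $t^d$, called \emph{$d$-blocks}. For $i\in[\alpha]$, let $L_d(i)$ be the set of coordinates which lie in the same $d$-block as $i$ and are smaller than $i$. Thus
\[
\emptyset=L_0(i)\subseteq L_1(i)\subseteq\dots\subseteq L_k(i)=[i-1].
\]
For $\Pi\subseteq[\alpha]$, put $L_d(\Pi)=\bigcup_{i\in\Pi}L_d(i)$. A set $X\subseteq[\alpha]$ is \emph{$\ell$-closed} if $L_\ell(X)\subseteq X$. Every set of the form $L_\ell(\Pi)$ is $\ell$-closed, and an $\ell$-closed set is $\ell'$-closed for all $\ell'\le\ell$.

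Let $1\le\ell\le k$, let $X$ be $\ell$-closed and let $u,v\in\{0,1\}^X$. Define
\[
c_\ell(u,v)=\Big\{\big(i,d,u_i,u|_{L_d(i)}\big)\,:\, i\in X,\ 0\le d<\ell,\ u_i\ne v_i,\ u|_{L_{d+1}(i)}=v|_{L_{d+1}(i)}\Big\}.
\]
We call the elements of this set \emph{records}. The four entries of a record are its \emph{position}, \emph{order}, \emph{bit} and \emph{label}. In words, in each $(d+1)$-block on which $u$ and $v$ differ, we locate the first difference and write down the part of its $d$-block that precedes it. The following facts are immediate from the definition.

\begin{itemize}
\item[(a)] If $X'\subseteq X$ is also $\ell$-closed, then $c_\ell(u|_{X'},v|_{X'})$ consists of the records of $c_\ell(u,v)$ with position in $X'$.
\item[(b)] If $\ell'\le\ell$, then $c_{\ell'}(u,v)$ consists of the records of $c_\ell(u,v)$ of order less than $\ell'$.
\item[(c)] Each $(d+1)$-block contains the position of at most one record of order $d$.
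\item[(d)] The set $c_\ell(v,u)$ is obtained from $c_\ell(u,v)$ by flipping the bit of every record.
\end{itemize}

The edge-coloring $\varphi_{k,t}$ of the complete graph on $\{0,1\}^\alpha$ is defined by
\[
\varphi_{k,t}(uv)=\{c_k(u,v),c_k(v,u)\}.
\]
It is more convenient to count ordered pairs. For $A\subseteq\{0,1\}^X$, let
\[
m_\ell(A)=\big|\{c_\ell(u,v):u,v\in A\}\big|,
\]
where $u=v$ is allowed. We have $c_\ell(u,u)=\emptyset$. If $u\ne v$, then their first difference yields a record, so $c_\ell(u,v)\ne c_\ell(v,u)$ by (c) and (d). Hence a non-empty set $S\subseteq\{0,1\}^\alpha$ spans exactly $(m_k(S)-1)/2$ colors under $\varphi_{k,t}$.

Theorems \ref{thm:main} and \ref{thm:small} are consequences of the next two statements.

\begin{thm}\label{thm:count}
The coloring $\varphi_{k,t}$ uses at most $2^{(k+2\log(2t))t^{k-1}}$ colors.
\end{thm}

\begin{thm}\label{thm:good}
Let $p\ge4$ and suppose that one of the following holds:
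\begin{itemize}
\item[(i)] $p\le 2k^k+1$;
\item[(ii)] $k\ge 2h+\log h+3$, where $h=\big\lceil\sqrt{\log p\cdot\ln\log p}\,\big\rceil$.
\end{itemize}
Then, for every $t\ge 2$, each set $S\subseteq\{0,1\}^\alpha$ with $|S|\le p$ spans at least $|S|-1$ colors under $\varphi_{k,t}$.
\end{thm}

Indeed, given $n$, take $t=\lceil(\log n)^{1/k}\rceil$, so that $2^\alpha\ge n$, and restrict $\varphi_{k,t}$ to any $n$ vertices. For fixed $k$, the logarithm of the number of colors is at most
\[
(2/k+o(1))(\log n)^{1-1/k}\log\log n.
\]
Together with (i), this gives Theorem \ref{thm:small}. For large $n$, the same quantity is at most $(\log n)^{1-1/(2k)}$. Since (ii) holds for some $k=O(\sqrt{\log p\log\log p})$, Theorem \ref{thm:main} follows as well.

\subsection{Example}

Let $k=2$, $t=3$, $u=(011\,010\,110)$ and $v=(011\,001\,100)$. The first differences within the $1$-blocks are at positions $5$ and $8$, and the first difference within the unique $2$-block is at position $5$. Since $L_1(5)=\{4\}$ and $u_4=0$,
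\[
c_2(u,v)=\big\{(5,0,1,\emptyset),\ (8,0,1,\emptyset),\ (5,1,1,(0))\big\}.
\]

\subsection{Number of colors}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix $0\le d<k$ and a $(d+1)$-block. A record of order $d$ in this block is determined by the $d$-block containing its position, its bit and its label, which is a word of length less than $t^d$. Including the possibility that there is no such record, this gives at most $1+2t(2^{t^d}-1)\le 2t\cdot2^{t^d}$ outcomes. There are $t^{k-d-1}$ such blocks, so the logarithm of the number of colors is at most
\[
\sum_{d=0}^{k-1}t^{k-d-1}\big(t^d+\log(2t)\big)\le kt^{k-1}+2t^{k-1}\log(2t).\qedhere
\]
\end{proof}

\section{Outline of proof}\label{sec:outline}

We must show that $m_k(S)\ge2|S|-1$. As in \cite{CFLS}, we use induction on the length of the vectors. Delete the last coordinate $i$, and let $T$ be the set of shortened vectors $x$ for which both $x0$ and $x1$ lie in $S$. The deletion costs $|T|$ vertices, so it is enough to find $|T|$ new colors on the pairs $(x0,y1)$ with $x,y\in T$.

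Agreement on $L_0(i),L_1(i),\dots,L_k(i)$ partitions $T$ into finer and finer classes. If $x$ and $y$ lie in one class at level $d+1$, then the color of $(x0,y1)$ identifies their class at level $d$. Different classes at level $d$ therefore contribute different colors, but subclasses of a single class may all contribute the same ones. The argument in \cite{CFLS} finds a level at which no class splits, and this takes about $p$ levels. Ordered pairs give us a factor of two to spare, so it suffices to find a subclass containing more than half of its class. This already brings the number of levels down to about $\log p$. Adding up the contributions of all the levels proves Theorem \ref{thm:good}(i).

For part (ii), we use the factor of two many times over. We delete the coordinates in $k-h$ stages, one for each of the top $k-h$ levels, and keep track of a family of sets whose colors are counted separately. At each stage, either we find enough colors or the total size of the family essentially doubles. On the remaining $h$ levels, we use a cruder estimate, which loses a factor of about $p^{\eps}$ with $\eps=(\ln\log p)/h$. The gain of $2^{k-h}$ outweighs this loss when $k$ and $h$ are of order $\sqrt{\log p\log\log p}$.

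\section{Properties of the coloring}\label{sec:prop}

\subsection{Deleting a coordinate}

Let $X$ be $\ell$-closed. For $A\subseteq\{0,1\}^X$ and $Q\subseteq P\subseteq X$, define
\[
N_\ell(A;P,Q)=\big|\big\{(u|_Q,c_\ell(u,v)): u,v\in A\text{ agree on }P\big\}\big|.
\]
In particular, $N_\ell(A;\emptyset,\emptyset)=m_\ell(A)$.

Suppose now that $i\in X$ and that $X\setminus\{i\}$ is also $\ell$-closed. For $x\in\{0,1\}^{X\setminus\{i\}}$, write $x0$ and $x1$ for its two extensions to $X$. Put
\[
A^-=\{x: x0\in A\text{ or }x1\in A\},\qquad A^+=\{x: x0\in A\text{ and }x1\in A\},
\]
so that $|A|=|A^-|+|A^+|$. This decomposition is familiar from the inductive proof of the Sauer--Shelah lemma \cite{Sauer}. For $T\subseteq\{0,1\}^{X\setminus\{i\}}$ and $Q\subseteq P\subseteq X\setminus\{i\}$, define
\[
g_\ell(T;P,Q)=\big|\big\{(x|_Q,c_\ell(x0,y1)): x,y\in T\text{ agree on }P\cup L_1(i)\big\}\big|,
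\]
and abbreviate $g_\ell(T;\emptyset,\emptyset)$ to $g_\ell(T)$. The coordinate $i$ will always be clear from the context.

\begin{lem}\label{lem:delete}
In this setting, for $Q\subseteq P\subseteq X\setminus\{i\}$ and $0\le d<\ell$,
\begin{align}
N_\ell(A;P,Q)&\ge N_\ell(A^-;P,Q)+2g_\ell(A^+;P,Q),\label{eq:del1}\\
g_\ell(T;P,Q)&\ge N_\ell\big(T;P\cup L_{d+1}(i),Q\cup L_d(i)\big).\label{eq:del2}
\end{align}
\end{lem}

\begin{proof}
Let $\mathcal N$ and $\mathcal N^-$ be the sets counted by $N_\ell(A;P,Q)$ and $N_\ell(A^-;P,Q)$. By (a), and since $i\notin P$, erasing the records with position $i$ maps $\mathcal N$ onto $\mathcal N^-$.

Let $x,y$ range over the pairs in $A^+$ which agree on $P\cup L_1(i)$. The elements $(x|_Q,c_\ell(x0,y1))$ form a subset $\mathcal N_0$ of $\mathcal N$ of size $g_\ell(A^+;P,Q)$. The elements $(x|_Q,c_\ell(x1,y0))$ form a subset $\mathcal N_1$ of the same size, since they are obtained by flipping the bits of the records with position $i$. Every member of $\mathcal N_b$ has a record with position $i$, order $0$ and bit $b$, so $\mathcal N_0$ and $\mathcal N_1$ are disjoint by (c).

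The two elements arising from $x,y$ have the same image in $\mathcal N^-$ as $(x|_Q,c_\ell(x0,y0))$. This last element has no record with position $i$, so it lies in $\mathcal N\setminus(\mathcal N_0\cup\mathcal N_1)$. Hence $\mathcal N\setminus(\mathcal N_0\cup\mathcal N_1)$ still maps onto $\mathcal N^-$, which proves \eqref{eq:del1}.

If $x,y\in T$ agree on $P\cup L_{d+1}(i)$, then $c_\ell(x0,y1)$ determines $c_\ell(x,y)$ by (a). It also determines $x|_{L_d(i)}$, which is the label of its unique record with position $i$ and order $d$. This proves \eqref{eq:del2}.
\end{proof}

\subsection{Classes}\label{sec:classes}

A \emph{hierarchy of height $\ell$} on a non-empty finite set $T$ is a sequence of partitions $\mathcal P_0=\{T\},\mathcal P_1,\dots,\mathcal P_\ell$, each refining the one before. The members of $\mathcal P_d$ are the \emph{classes of level $d$}, and the \emph{children} of such a class are the classes of level $d+1$ that it contains. We always regard a class as carrying its level.

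In the setting of Lemma \ref{lem:delete}, a non-empty set $T\subseteq\{0,1\}^{X\setminus\{i\}}$ has a hierarchy whose classes of level $d$ are defined by agreement on $L_d(i)$. Let $\lambda$ be a class of level $d$, whose members restrict to $z$ on $L_d(i)$. We say that $c_\ell(x0,y1)$ \emph{names} $\lambda$ if it contains the record $(i,d,0,z)$. For $x,y\in T$, this happens exactly when $d<\ell$ and $x$ and $y$ lie in a common child of $\lambda$. Let $a(\lambda)$ be the number of distinct values $c_\ell(x0,y1)$, with $x,y\in T$, that name $\lambda$. We will use the following observations.

\begin{itemize}
\item[(e)] A value that names a class also names all of its ancestors. For the class $T$ of level $0$, we have $a(T)=g_\ell(T)$.
\item[(f)] No value names two disjoint classes, because every class named by $c_\ell(x0,y1)$ contains $x$.
\item[(g)] If $\kappa$ is a child of $\lambda$, then the pairs $x,y\in\kappa$ give at least $m_\ell(\kappa)$ values $c_\ell(x0,y1)$, by (a), and all of them name $\lambda$.
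\end{itemize}

\subsection{An approximate bound}

In this subsection, fix $p\ge4$, an integer $h$ with $\ln\log p<h\le k$, and
\[
\eps=\frac{\ln\log p}{h}.
\]
Then $0<\eps<1$ and $(1-\eps)^{-h}\ge\exp(\eps h)=\log p$. The next lemma is an instance of the standard ball-growing argument.

\begin{lem}\label{lem:tree}
Consider a hierarchy of height $h$ on a set $T$ with $1\le|T|\le p$. There is a partition $\mathcal P$ of $T$ into classes of levels less than $h$, and a child $\kappa(\lambda)$ of each $\lambda\in\mathcal P$, such that
\[
\sum_{\lambda\in\mathcal P}|\kappa(\lambda)|^{1-\eps}\ge\tfrac12|T|^{1-\eps}.
\]
\end{lem}

\begin{proof}
Call a class $\lambda$ of level less than $h$ \emph{good} if it has a child $\kappa(\lambda)$ with $|\kappa(\lambda)|^{1-\eps}\ge\frac12|\lambda||T|^{-\eps}$. Suppose that some $x\in T$ lies in no good class. Let $\lambda_d$ be its class of level $d$ and put $y_d=\log(|T|/|\lambda_d|)$. Taking logarithms in $|\lambda_{d+1}|^{1-\eps}<\frac12|\lambda_d||T|^{-\eps}$ gives
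\[
(1-\eps)y_{d+1}>y_d+1\qquad(0\le d<h).
\]
As $y_0=0$, it follows that $y_h>(1-\eps)^{-h}\ge\log p$, which is impossible.

Hence the good classes with no good proper ancestor form a partition $\mathcal P$ of $T$. Summing the defining inequality over $\mathcal P$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:approx}
If $X$ is $h$-closed and $A\subseteq\{0,1\}^X$ has size at most $p$, then $m_h(A)\ge|A|^{1-\eps}$.
\end{lem}

\begin{proof}
We use induction on $|X|$. If $X=\emptyset$, then $m_h(A)=|A|\le1$. Otherwise, let $i=\max X$, so that $X\setminus\{i\}$ is $h$-closed. We claim that $g_h(A^+)\ge\frac12|A^+|^{1-\eps}$. This is trivial if $A^+$ is empty. If not, apply Lemma \ref{lem:tree} to the hierarchy on $A^+$ from Subsection \ref{sec:classes}, with $\ell=h$. By (e), (f), (g) and the induction hypothesis,
\[
g_h(A^+)\ge\sum_{\lambda\in\mathcal P}a(\lambda)\ge\sum_{\lambda\in\mathcal P}m_h(\kappa(\lambda))\ge\sum_{\lambda\in\mathcal P}|\kappa(\lambda)|^{1-\eps}\ge\tfrac12|A^+|^{1-\eps}.
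\]
Now \eqref{eq:del1} gives $m_h(A)\ge|A^-|^{1-\eps}+|A^+|^{1-\eps}\ge|A|^{1-\eps}$.
\end{proof}

\begin{lem}\label{lem:sum}
If $X$ is $h$-closed, $L_h(\Pi)\subseteq X$ and $A\subseteq\{0,1\}^X$ has size at most $p$, then
\[
\sum_{d=0}^{h-1}N_h\big(A;L_{d+1}(\Pi),L_d(\Pi)\big)\ge\tfrac12p^{-\eps}|A|.
\]
\end{lem}

\begin{proof}
We may assume that $A\ne\emptyset$. Apply Lemma \ref{lem:tree} to the hierarchy on $A$ whose classes of level $d$ are defined by agreement on $L_d(\Pi)$. Distinct classes of level $d$ have distinct restrictions to $L_d(\Pi)$, and two members of a child of such a class agree on $L_{d+1}(\Pi)$. So the $d$-th term on the left is at least the sum of $m_h(\kappa(\lambda))$ over those $\lambda\in\mathcal P$ which have level $d$. By Lemma \ref{lem:approx}, the whole sum is at least
\[
\sum_{\lambda\in\mathcal P}|\kappa(\lambda)|^{1-\eps}\ge\tfrac12|A|^{1-\eps}\ge\tfrac12p^{-\eps}|A|.\qedhere
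\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now prove Theorem \ref{thm:good}. In the following two propositions, $i\in[\alpha]$, $T\subseteq\{0,1\}^{[i-1]}$, and $g_k(T)$ is defined with respect to $X=[i]$ and the coordinate $i$.

\begin{prop}\label{prop:add}
If $|T|\le k^k$ and $m_k(\kappa)\ge2|\kappa|-1$ for all non-empty $\kappa\subseteq T$, then $g_k(T)\ge|T|$.
\end{prop}

\begin{prop}\label{prop:double}
If $p$ and $k$ satisfy condition (ii) of Theorem \ref{thm:good} and $|T|\le p$, then $g_k(T)\ge|T|$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:good}]
We show by induction on $i$ that $m_k(S)\ge2|S|-1$ for every non-empty $S\subseteq\{0,1\}^{[i]}$ of size at most $p$. The case $i=\alpha$ is the theorem. For $i=0$, both sides equal $1$.

For $i\ge1$, delete the coordinate $i$, and note that $|S^+|\le\lfloor p/2\rfloor$. Under (i), we have $|S^+|\le k^k$, and the induction hypothesis allows us to apply Proposition \ref{prop:add} to $S^+$. Under (ii), we apply Proposition \ref{prop:double}. In both cases $g_k(S^+)\ge|S^+|$, so \eqref{eq:del1} yields
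\[
m_k(S)\ge m_k(S^-)+2g_k(S^+)\ge2|S^-|-1+2|S^+|=2|S|-1.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:add}}

Suppose that $g_k(T)<|T|$. We use the hierarchy of Subsection \ref{sec:classes} with $\ell=k$, whose classes of level $k$ are singletons. Put $\rho(\lambda)=a(\lambda)/|\lambda|$, so that $\rho(T)<1$.

Let $\lambda$ be a class of level less than $k$ with $\rho(\lambda)<1$, and let $\kappa^*$ be a child of $\lambda$ for which $\rho$ is smallest. By (e) and (f), the number of values that name a child of $\lambda$ is $\sum_\kappa a(\kappa)\ge\rho(\kappa^*)|\lambda|$, where the sum is over all children, and each of these values names $\lambda$. In particular, $\rho(\kappa^*)\le\rho(\lambda)<1$, so $a(\kappa^*)\le|\kappa^*|-1$.

By (g), the pairs in $\kappa^*$ give at least $m_k(\kappa^*)$ values that name $\lambda$. None of them names a child other than $\kappa^*$, and at most $a(\kappa^*)$ of them name $\kappa^*$. So at least
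\[
m_k(\kappa^*)-a(\kappa^*)\ge(2|\kappa^*|-1)-(|\kappa^*|-1)=|\kappa^*|
\]
values name $\lambda$ without naming any of its children. Therefore,
\[
\rho(\lambda)\ge\rho(\kappa^*)+\frac{|\kappa^*|}{|\lambda|}.
\]

Starting from $\lambda_0=T$ and repeating this step, we obtain classes $\lambda_0\supseteq\dots\supseteq\lambda_k$ with $|\lambda_k|=1$. By the inequality of arithmetic and geometric means,
\[
1>\rho(T)\ge\sum_{d=0}^{k-1}\frac{|\lambda_{d+1}|}{|\lambda_d|}\ge k|T|^{-1/k}.
\]
Thus $|T|>k^k$, a contradiction.\qed

\subsection{Proof of Proposition \ref{prop:double}}

Let $h$ be as in condition (ii) and put $\eps=(\ln\log p)/h$. Since $\log p>\ln\log p>0$, we have $\ln\log p<h<k$, so Lemma \ref{lem:sum} is available. Also $\eps\log p\le h$, and so condition (ii) gives
\begin{equation}\label{eq:param}
2^{k-h-3}\ge h2^h\ge hp^{\eps}.
\end{equation}

Let $T$ be a counterexample of minimum size, so that $g_k(T)<|T|$. Suppose that some $x\in T$ is alone in its class of level $k-1$. Then $c_k(x0,x1)$ names this class, while no value arising from $T\setminus\{x\}$ does. Hence $g_k(T)\ge g_k(T\setminus\{x\})+1\ge|T|$, which is false. Every class of level $k-1$ therefore has at least two members, that is,
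\begin{equation}\label{eq:half}
\big|\{x|_{L_{k-1}(i)}:x\in T\}\big|\le|T|/2.
\end{equation}

\medskip
\noindent\textbf{States and splitting.} An \emph{$\ell$-state} is a triple $\sigma=(X,A,\Pi)$ in which $X$ is $\ell$-closed, $\Pi\subseteq[\alpha]$ satisfies $L_\ell(\Pi)\subseteq X$, and $A\subseteq\{0,1\}^X$. Its \emph{size} is $|\sigma|=|A|$. An $\ell$-state is also an $\ell'$-state for $1\le\ell'\le\ell$. For $0\le d<\ell'\le\ell$, put
\[
N_{\ell',d}(\sigma)=N_{\ell'}\big(A;L_{d+1}(\Pi),L_d(\Pi)\big).
\]
The $\ell$-state is \emph{terminal} if $X=L_\ell(\Pi)$.

If $\sigma$ is not terminal, let $j$ be the largest element of $X\setminus L_\ell(\Pi)$. Then $X\setminus\{j\}$ is $\ell$-closed. Indeed, if $j\in L_\ell(j')$ for some $j'\in X$, then $j'>j$, so $j'\in L_\ell(\Pi)$; as $L_\ell(\Pi)$ is $\ell$-closed, this would force $j\in L_\ell(\Pi)$. Deleting the coordinate $j$, we therefore obtain two $\ell$-states
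\[
\sigma^-=(X\setminus\{j\},A^-,\Pi),\qquad\sigma^+=(X\setminus\{j\},A^+,\Pi\cup\{j\}).
\]
To \emph{split} $\sigma$ in a multiset of $\ell$-states is to replace it by one copy of $\sigma^-$ and two copies of $\sigma^+$. By \eqref{eq:del1} and \eqref{eq:del2},
\begin{equation}\label{eq:mono}
N_{\ell',d}(\sigma)\ge N_{\ell',d}(\sigma^-)+2N_{\ell',d}(\sigma^+)\qquad(0\le d<\ell'\le\ell).
\end{equation}
On the other hand, the split increases the total size of the multiset by $|\sigma^+|=|\sigma|-|\sigma^-|\ge0$.

\medskip
\noindent\textbf{The stages.} We define multisets $\mathcal F_k,\mathcal F_{k-1},\dots,\mathcal F_h$, where $\mathcal F_\ell$ consists of terminal $\ell$-states. Let $\mathcal F_k$ consist of the single state $([i-1],T,\{i\})$. Given $\mathcal F_\ell$ with $\ell>h$, regard its members as $(\ell-1)$-states and split repeatedly until all of them are terminal. The process ends because each split shrinks $X$, and we call the result $\mathcal F_{\ell-1}$. Every state that occurs has size at most $|T|\le p$.

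We claim that
\begin{equation}\label{eq:inv}
\sum_{\sigma\in\mathcal F_\ell}N_{\ell',d}(\sigma)\le g_k(T)<|T|\qquad(0\le d<\ell'\le\ell).
\end{equation}
For $\ell=k$, this follows from \eqref{eq:del2} and (b). It is passed from $\ell$ to $\ell-1$ by \eqref{eq:mono}.

\medskip
\noindent\textbf{Doubling.} Let $F_\ell=\sum_{\sigma\in\mathcal F_\ell}|\sigma|$, and consider $\sigma=(X,A,\Pi)\in\mathcal F_\ell$ with $\ell>h$. Since $X=L_\ell(\Pi)$, vectors which agree on $L_\ell(\Pi)$ are equal. Hence $N_{\ell,\ell-1}(\sigma)$ is the size of the projection of $A$ onto $L_{\ell-1}(\Pi)$.

In the passage to $\mathcal F_{\ell-1}$, follow the branch $\sigma,\sigma^-,(\sigma^-)^-,\dots$. The set $\Pi$ does not change along this branch, and the branch ends with precisely that projection. Its splits therefore increase the total size by $|\sigma|-N_{\ell,\ell-1}(\sigma)$. As no split decreases the total size,
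\begin{equation}\label{eq:grow}
F_{\ell-1}\ge2F_\ell-\sum_{\sigma\in\mathcal F_\ell}N_{\ell,\ell-1}(\sigma).
\end{equation}
For $\ell=k$, inequalities \eqref{eq:half} and \eqref{eq:grow} give $F_{k-1}-|T|\ge|T|/2$. For $h<\ell<k$, inequalities \eqref{eq:inv} and \eqref{eq:grow} give $F_{\ell-1}-|T|\ge2(F_\ell-|T|)$. Consequently,
\[
F_h\ge2^{k-h-2}|T|.
\]

Finally, sum \eqref{eq:inv} over $d$, with $\ell=\ell'=h$, and apply Lemma \ref{lem:sum} to each member of $\mathcal F_h$. We get
\[
h|T|>\sum_{\sigma\in\mathcal F_h}\sum_{d=0}^{h-1}N_{h,d}(\sigma)\ge\tfrac12p^{-\eps}F_h\ge2^{k-h-3}p^{-\eps}|T|,
\]
which contradicts \eqref{eq:param}.\qed

\section{The chromatic version}\label{sec:chrom}

The coloring for Theorem \ref{thm:chrom} is built from a digraph of large girth in which every small set of vertices has a common out-neighbor. Tournaments with the latter property were studied by Erd\H{o}s \cite{E63}, following a question of Sch\"utte. The existence of such digraphs with arbitrarily large girth was proved by Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHL}, using a theorem of Haight. We need a bound on the number of vertices, so we give a direct construction. Loops and pairs of opposite arcs count as directed cycles.

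\begin{lem}\label{lem:digraph}
For all integers $r,s\ge2$, there is a digraph $D$ on at most $s^{4rs^{r-1}}$ vertices which has no directed cycle of length at most $r$ and in which every set of at most $s$ vertices has a common out-neighbor.
\end{lem}

\begin{proof}
The vertices are the sequences $x=(Z_0(x),\dots,Z_{r-1}(x))$ of subsets of $[2s^r]$ with $|Z_0(x)|=1$ and $|Z_j(x)|\le s^j$ for all $j$. Their number is at most
\[
(2s^r+1)^{1+s+\dots+s^{r-1}}\le(s^{r+2})^{2s^{r-1}}\le s^{4rs^{r-1}}.
\]
We put an arc $x\to y$ if $Z_j(x)\subseteq Z_{j+1}(y)$ for $0\le j\le r-2$ and $Z_0(y)$ is disjoint from $Z_0(x)\cup\dots\cup Z_{r-1}(x)$.

If $x_0\to\dots\to x_{m-1}$ is a directed path with $1\le m\le r$, then $Z_0(x_0)\subseteq Z_{m-1}(x_{m-1})$, so $x_{m-1}\to x_0$ is not an arc. Thus there is no directed cycle of length at most $r$.

Given a set $W$ of at most $s$ vertices, let $Z_{j+1}(y)=\bigcup_{x\in W}Z_j(x)$ for $0\le j\le r-2$. The sets $Z_j(x)$ with $x\in W$ and $0\le j<r$ cover at most $s+\dots+s^r<2s^r$ elements, so we can let $Z_0(y)$ consist of an uncovered element. Then $y$ is a vertex and $x\to y$ for all $x\in W$.
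\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chrom}]
Put $r=p-2$ and let $s\ge2$ be the least integer with $s^{4rs^r}\ge n$. Take $D$ from Lemma \ref{lem:digraph} and a prime $q$ with $s^{4rs^{r-1}}\le q\le2s^{4rs^{r-1}}$, and identify $V(D)$ with a subset of $\mathbb F_q$. There are $q^{s+1}\ge n$ polynomials of degree at most $s$ over $\mathbb F_q$, and we take $n$ of them as the vertices of $K_n$.

For distinct polynomials $u$ and $v$, the set $W=\{y\in V(D):u(y)=v(y)\}$ has at most $s$ elements. Choose a common out-neighbor $x$ of $W$, and give the edge $uv$ the color
\[
\big(x,\{u(x),v(x)\}\big).
\]
Since $D$ has no loops, $x\notin W$ and so $u(x)\ne v(x)$. At most $q^3$ colors are used. As $s=\Theta_r\big((\log n/\log\log n)^{1/r}\big)$, we have
\[
\log(q^3)=O_r(s^{r-1}\log s)=O_r\big((\log n)^{1-1/r}(\log\log n)^{1/r}\big).
\]

Now take any $r$ colors $(x_j,\{a_j,b_j\})$, $j\in[r]$. The vertices $x_j$, which need not be distinct, induce an acyclic subdigraph of $D$. We may therefore number the colors so that $x_m\to x_j$ implies $m<j$. For a polynomial $u$, let $\psi(u)$ be the largest $j$ with $u(x_j)=a_j$, and let $\psi(u)=0$ if there is no such $j$.

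We claim that $\psi$ properly colors the union of the $r$ color classes. Suppose that $uv$ has the $j$-th color, say with $u(x_j)=a_j$, and that $\psi(u)=\psi(v)=m$. Then $m\ge j$ by the definition of $\psi(u)$. Moreover, $u(x_m)=v(x_m)=a_m$, so $x_m\to x_j$ by the definition of the edge-coloring. This forces $m<j$, a contradiction. Hence the union has chromatic number at most $r+1=p-1$.
\end{proof}

\section{Concluding Remarks}

\subsection{The limit of the construction}

Theorem \ref{thm:good} shows that $O(\sqrt{\log p\log\log p})$ levels are enough. The following example shows that more than $\frac12\sqrt{\log p}$ levels are needed.

\begin{prop}\label{prop:limit}
Let $k\ge2$, $p\ge2^{4k^2}$, $b=\lceil(\log p)/k\rceil$ and $t\ge kb$. Then some set of $p$ vertices spans fewer than $p/2$ colors under $\varphi_{k,t}$.
\end{prop}

\begin{proof}
For words $y_1,\dots,y_k\in\{0,1\}^b$, let $W_d$ be the concatenation $y_dy_{d-1}\cdots y_2$. Define $E_d\in\{0,1\}^{t^d}$ recursively. The vector $E_1$ is $y_1$ followed by zeros. For $d\ge2$, the first $(d-1)$-block of $E_d$ is $W_d$ followed by zeros, the second is $E_{d-1}$, and the rest are zero. Let $S$ be the set of the $2^{kb}$ vectors $E_k$ obtained in this way. Each of $W_k,\dots,W_2,y_1$ occupies the start of its own $1$-block.

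The \emph{type} of an ordered pair $(y,y')$ of words in $\{0,1\}^b$ is the word $y$ if $y=y'$. Otherwise, it is their longest common prefix together with the next bit of $y$, marked as the place where they differ. There are fewer than $3\cdot2^b$ types.

Consider $u,v\in S$, arising from $(y_d)$ and $(y_d')$. A record of $c_k(u,v)$ can occur only at the first difference in one of the pairs $(W_d,W_d')$ or $(y_1,y_1')$. If $W_d\ne W_d'$ and $d<k$, then also $W_{d+1}\ne W_{d+1}'$. So the records inside $W_d$ have order less than $d$, and they are determined by the longest common prefix of $W_d$ and $W_d'$ and the next bit of $W_d$. Let $e$ be the largest index with $W_e=W_e'$, and let $e=1$ if $y_2\ne y_2'$.

If $e=1$, then any record inside $y_1$ has order $0$, which leaves $2b+1$ possibilities there. The other records are determined by the types of $(y_d,y_d')$ for $2\le d\le k$.

If $e\ge2$, then the words $W_2,\dots,W_e$ contain no records. For $d>e$, the first difference between $W_d$ and $W_d'$ occurs before $y_e$, since $y_{e+1}\ne y_{e+1}'$. The records inside $y_1$ have order at most $e-1$, so their labels involve only $y_1,\dots,y_{e-1}$. Hence $c_k(u,v)$ is determined by $e$ and the types of $(y_d,y_d')$ for $d\ne e$.

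Altogether, $m_k(S)\le(2b+k)(3\cdot2^b)^{k-1}$. Since $b\ge4k$ and $p\le|S|<2^kp$, it follows that
\[
m_k(S)<\tfrac13\,6^k(2b+k)2^{-b}p\le3k(3/8)^kp<p.
\]
Thus $S$, and with it every $p$-element subset of $S$, spans fewer than $p/2$ colors.
\end{proof}

The remaining factor of $\sqrt{\log\log p}$ comes from the term $\ln\log p$ in Lemma \ref{lem:tree}. We do not know whether it is necessary.

\subsection{An exponent independent of $p$}

Proposition \ref{prop:limit} concerns only the colorings $\varphi_{k,t}$. We have not been able to decide whether the exponent must tend to $1$ for all colorings.

\begin{ques}
Is there an absolute constant $\delta>0$ such that $f(n,p,p-1)\le2^{(\log n)^{1-\delta}}$ for every $p$ and all sufficiently large $n$?
\end{ques}

A negative answer would require a lower bound far beyond the present one, which is logarithmic in $n$ for every $p\ge4$.

\subsection{The chromatic exponent}

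The exponent in Theorem \ref{thm:chrom} is still $1-\Theta(1/p)$. Our proof of Theorem \ref{thm:main} counts the colors on all pairs of a clique, and it does not seem to bound chromatic numbers.

\begin{ques}
Does the bound of Theorem \ref{thm:main} also hold for $f_\chi(n,p,p-1)$?
\end{ques}

\end{document}
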